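\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}
\newcommand{\cube}{\{\pm1\}^n}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\eps}{\varepsilon}

\title{An Elementary Proof of Optimal Mixing for the Sherrington--Kirkpatrick Model at $\beta<1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Wang's theorem that, for fixed $\beta<1/2$ and with high probability over the disorder, Glauber dynamics for the $n$-spin Sherrington--Kirkpatrick model mixes in $O_\beta(n\log(n/\eps))$ steps, from the worst starting point and for all external fields at once. The key step is to do the two-spin computation for an auxiliary chain with square-root flip rates, where the external fields cancel exactly. This yields the Poincar\'e criterion of Guo, Spielman and Zhang in half a page. An induction on the number of free spins then gives entropy contraction. The proof needs no Taylor expansion, no Lorentzian polynomials and no stochastic localization.
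\end{abstract}

\tableofcontents

\section{Introduction}

The Sherrington--Kirkpatrick (SK) model \cite{SK75} is the basic example of a spin glass with dense random interactions. Its couplings are too strong in absolute value for Dobrushin's condition, so a proof of rapid mixing has to exploit cancellation between their signs. This paper gives an elementary way to do so for $\beta<1/2$.

We first fix the model and the chain. For a symmetric matrix $J\in\R^{n\times n}$ with zero diagonal and a field $h\in\R^n$, the Ising measure is
\[
\mu_{J,h}(x)\propto\exp\Bigl(\tfrac12x^\top Jx+h^\top x\Bigr),\qquad x\in\cube .
\]
In the SK model at inverse temperature $\beta>0$, the entries $J_{ij}$ with $i<j$ are independent centered Gaussians of variance $\beta^2/n$. Let $P_i$ be the kernel that redraws spin $i$ from its conditional law under $\mu_{J,h}$ given the other spins. Glauber dynamics is the chain $P_{J,h}=\frac1n\sum_iP_i$, and its mixing time is
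\[
T_{\mathrm{mix}}(\eps;P_{J,h}):=\max_{x}\min\bigl\{t\ge0: d_{\mathrm{TV}}\bigl(P_{J,h}^t(x,\cdot),\mu_{J,h}\bigr)\le\eps\bigr\}.
\]
Our aim is to reprove the main result of Wang \cite{Wan26}.

\begin{theorem}\label{thm:main}
For each $\beta<1/2$ there is a constant $C_\beta$ such that, with probability $1-o_\beta(1)$ over the SK matrix $J$,
\[
T_{\mathrm{mix}}(\eps;P_{J,h})\le C_\beta\,n\log\frac n\eps
\qquad\text{for all }h\in\R^n\text{ and all }\eps\in(0,1).
\]
\end{theorem}

The proof in \cite{Wan26} has two substantial parts. The first is a Poincar\'e inequality, obtained from a Taylor expansion of a two-spin quadratic form with uniform control of the remainders. Guo, Spielman and Zhang \cite{GSZ26} proved a sharper inequality using Lorentzian polynomials. The second part passes to entropy through a stochastic localization theorem of Chen and Eldan \cite{CE25}. We replace the first part by an exact identity and the second by the chain rule for relative entropy. The only results we use without proof are the textbook facts listed in Section~\ref{sec:prelim}.

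\subsection{Technical Overview}

Throughout, $T:=(\tanh J_{ij})_{i,j}$, and $T_S$ is its principal submatrix on $S\subseteq[n]$.

\paragraph{Optimal-order Poincar\'e inequality.}
The integrated Bakry--\'Emery method expands the squared norm of a generator into terms indexed by pairs of sites. The term for the pair $i,j$ carries the weight $\mu c_ic_j$, where $c_i$ is the flip rate at site $i$. For Glauber rates this weight is a rational function of the effective fields at $i$ and $j$, which is why \cite{Wan26} needs an expansion. We use instead the rates
\[
c_i(x)=\sqrt{\mu(x^{\oplus i})/\mu(x)},
\]
where $x^{\oplus i}$ is $x$ with spin $i$ flipped. Now the fields cancel: as a function of $(x_i,x_j)$,
\[
\mu(x)c_i(x)c_j(x)\ \propto\ e^{-J_{ij}x_ix_j}\ \propto\ 1-T_{ij}x_ix_j .
\]
The two-spin estimate therefore has no error term. We do not need to compare the auxiliary chain with Glauber dynamics. We use its generator to write a mean-zero function as a sum of $n$ pieces, the $i$-th of which has conditional mean zero given the spins other than $i$. One application of Cauchy--Schwarz then shows that Glauber dynamics has spectral gap at least $(1-\lmax(T))/n$.

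\paragraph{Optimal-order entropy contraction.}
Applied to linear functions, the Poincar\'e inequality bounds the covariance matrix under every field. Hence the relative entropies of the one-spin marginals add up to at most $(1-\lmax(T))^{-1}$ times the total relative entropy. Revealing the spins one at a time gives the following criterion, proved in Section~\ref{sec:induction}. It is stated in terms of
\[
\theta_k:=\max_{|S|=k}\lmax(T_S),\qquad 0=\theta_1\le\theta_2\le\dots\le\theta_n=\lmax(T).
\]

\begin{theorem}[Deterministic Entropy Criterion]\label{thm:entropy}
Suppose that $\theta_k<1-1/k$ for $2\le k\le n$, and set
\[
\xi_k:=\frac{\theta_k}{(k-1)(1-\theta_k)},\qquad \rho:=\frac1n\prod_{k=2}^n(1-\xi_k).
\]
Then, for every $h\in\R^n$ and every probability measure $\nu$ on $\cube$,
\[
\KL{\nu P_{J,h}}{\mu_{J,h}}\le(1-\rho)\,\KL{\nu}{\mu_{J,h}} .
\]
\end{theorem}

In the SK model, $\theta_n\le2\beta+o(1)$ and $\theta_k=O((k/n)^{1/4})$. So $\sum_k\xi_k$ is bounded when $\beta<1/2$, and $\rho=\Omega_\beta(1/n)$. Once every site has been updated, the relative entropy is polynomial in $n$ whatever the field, and Theorem~\ref{thm:main} follows.

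\begin{remark}
Theorem~\ref{thm:main} does not specify $C_\beta$. Our argument gives $C_\beta=\exp(O(1/(1-2\beta)))$, whereas the argument of \cite{Wan26} gives a constant of order $(1-2\beta)^{-2}$.
\end{remark}

\subsection{Related Work}

\paragraph{Glauber dynamics for the SK model.}
Functional inequalities for $\beta<1/4$ were proved in \cite{BB19,EKZ22,AJKPV22}, and \cite{AKV24} extended optimal mixing to $\beta\approx0.295$. Concurrently with \cite{Wan26}, Boban, Li and Oveis Gharan \cite{BLO26} obtained a spectral gap of order $1/n$ slightly beyond $\beta=1/2$, by a more delicate two-spin expansion. The preprints \cite{OAI26a,OAI26b} establish a spectral gap and cutoff for all $\beta<1$. They concern the zero-field model, so they do not contain Theorem~\ref{thm:main}.

\paragraph{Integrated Bakry--\'Emery criterion.}
The criterion comes from \cite{BE85}, and its version for jump processes from \cite{BCDPP06}. Square-root rates have appeared in such arguments before; see \cite{BCDPP06,EHMT17}. Bounding a variance by solving a Poisson equation is H\"ormander's $L^2$ method \cite{Hor65}, which Chen and Wang \cite{CW26} recently used in a discrete setting. The closest antecedent of our two-spin estimate is the warm-up computation in \cite{BLO26}. There the factor $1+T_{ij}x_ix_j$ makes the Glauber cross term nonnegative when both effective fields vanish. What we add is that square-root rates make this exact for all fields, and that the resulting inequality gives the Glauber gap with no loss. The statement so obtained, Theorem~\ref{thm:poincare}, is due to \cite{GSZ26}; only its proof is new.

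\paragraph{Entropic independence.}
That covariance bounds under all fields imply subadditivity of entropy is a theorem of Anari, Jain, Koehler, Pham and Vuong \cite{AJKPV22}; see also \cite{CE25}. We include a direct proof of the case we need. The induction on free spins is the local-to-global argument of \cite{CGM21,CLV21,AJKPV22}. For spin glasses at sufficiently high temperature, it was combined with the weak coupling of small subsystems in \cite{ABXY24} for variance and in \cite{AJKPV24} for entropy. We follow that scheme, which reaches every $\beta<1/2$ once it is supplied with Theorem~\ref{thm:poincare}. The initial coupon-collector phase is taken from \cite{Wan26}, with an entropy bound in place of the density bound used there.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and use $|\cdot|$ for the Euclidean norm. For a measure $\nu$ on $\cube$, its marginal on site $i$ is $\nu_i$, and its marginal on the sites outside $S$ is $\nu_{-S}$. If $z$ is a configuration outside $S$, then $\nu^z$ is the conditional law of the spins in $S$ given $z$. Relative entropy is $\KL{\nu}{\mu}:=\sum_x\nu(x)\log(\nu(x)/\mu(x))$. When $J$ and $h$ are fixed, we abbreviate $\mu:=\mu_{J,h}$ and $P:=P_{J,h}$, and we let $m$ and $\Sigma$ be the mean vector and covariance matrix of $\mu$. Finally,
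\[
V:=\operatorname{diag}(1-m_i^2)_{i\in[n]},\qquad B:=\sum_{i,j=1}^n|J_{ij}| .
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{Relative Entropy and Ising Measures}

We use three standard facts \cite{CT06}. Relative entropy is nonnegative and convex. It satisfies Pinsker's inequality $2d_{\mathrm{TV}}(\nu,\mu)^2\le\KL{\nu}{\mu}$. It also satisfies the chain rule
\begin{equation}\label{eq:chain}
\KL{\nu}{\mu}=\KL{\nu_{-S}}{\mu_{-S}}+\E_{z\sim\nu_{-S}}\KL{\nu^z}{\mu^z}.
\end{equation}

If $\mu=\mu_{J,h}$, then $\mu^z$ is an Ising measure on $S$ with interaction $J_S$ and some field. Moreover, since $|\frac12x^\top Jx|\le B/2$, the measure $\mu$ is comparable to the product measure $\pi:=\mu_{0,h}$, uniformly in $h$:
\begin{equation}\label{eq:compare}
e^{-B}\pi\le\mu\le e^{B}\pi .
\end{equation}
By summation, the same bounds hold for all marginals.

\subsection{Gaussian Inequalities}

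\begin{theorem}[{Sudakov--Fernique; see \cite[Theorem~7.2.11]{Ver18}}]\label{thm:SF}
If centered Gaussian processes $(X_u)$ and $(Y_u)$ satisfy $\E(X_u-X_v)^2\le\E(Y_u-Y_v)^2$ for all $u,v$, then $\E\sup_uX_u\le\E\sup_uY_u$.
\end{theorem}

\begin{theorem}[{Gaussian Concentration; see \cite[Theorem~5.6]{BLM13}}]\label{thm:conc}
If $F$ is a $K$-Lipschitz function of a standard Gaussian vector, then $\Prob[F>\E F+t]\le e^{-t^2/(2K^2)}$ for all $t>0$.
\end{theorem}

\section{Optimal-Order Poincar\'e Inequality}\label{sec:poincare}

In this section $\mu=\mu_{J,h}$ is an arbitrary Ising measure, and all expectations are under $\mu$. We prove the criterion of \cite{GSZ26} in the following form.

\begin{theorem}\label{thm:poincare}
Suppose that $\theta:=\lmax(T)<1$. Let $g,g_1,\dots,g_n$ be functions on $\cube$ such that $g_i$ does not depend on $x_i$. Then
\[
(1-\theta)\Var[g]\le\sum_{i=1}^n\E\bigl[(g-g_i)^2\bigr].
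\]
\end{theorem}

The choice $g_i=P_ig$ shows that $P$ has spectral gap at least $(1-\theta)/n$. We will need only the case of linear functions.

\begin{corollary}\label{cor:cov}
If $\theta:=\lmax(T)<1$, then $(1-\theta)\,u^\top\Sigma u\le u^\top Vu$ for all $u\in\R^n$.
\end{corollary}

\begin{proof}
Take $g(x)=u^\top x$ and $g_i(x)=g(x)-u_i(x_i-m_i)$.
\end{proof}

\subsection{Integrated Bakry--\'Emery Estimate for Square-Root Rates}

Define
\[
c_i(x):=\sqrt{\frac{\mu(x^{\oplus i})}{\mu(x)}},\qquad
\Delta_if(x):=\frac{f(x)-f(x^{\oplus i})}2,\qquad
L_if:=c_i\,\Delta_if,\qquad L:=\sum_{i=1}^nL_i .
\]
The function $\mu(x)L_if(x)=\sqrt{\mu(x)\mu(x^{\oplus i})}\,\Delta_if(x)$ changes sign when $x_i$ is flipped. Hence
\begin{equation}\label{eq:orth}
\E[\varphi\,L_if]=0\qquad\text{whenever $\varphi$ does not depend on $x_i$.}
\end{equation}
The cross terms are controlled by the next lemma, which we prove in Section~\ref{sec:twospin}.

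\begin{lemma}\label{lem:twospin}
For every $f\colon\cube\to\R$ and all $i\ne j$,
\[
\E\bigl[(1+T_{ij}x_ix_j)\,L_if\,L_jf\bigr]\ge0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
For any $f$, put $w_i:=x_iL_if$. Summing Lemma~\ref{lem:twospin} over $i\ne j$ and using $T_{ii}=0$, we get
\begin{equation}\label{eq:bochner}
\E\bigl[(Lf)^2\bigr]\ge\E\bigl[|w|^2-w^\top Tw\bigr]\ge(1-\theta)\sum_{i=1}^n\E\bigl[(L_if)^2\bigr].
\end{equation}
In particular, the kernel of $L$ consists of the constants. By \eqref{eq:orth} with $\varphi=1$, the range of $L$ consists of mean-zero functions, and by counting dimensions it contains all of them. Choose $f$ with $Lf=g-\E g$. Then \eqref{eq:orth}, Cauchy--Schwarz and \eqref{eq:bochner} give
\[
\Var[g]=\sum_i\E[g\,L_if]=\sum_i\E\bigl[(g-g_i)L_if\bigr]
\le\Bigl(\sum_i\E\bigl[(g-g_i)^2\bigr]\Bigr)^{1/2}\Bigl(\frac{\Var[g]}{1-\theta}\Bigr)^{1/2}.
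\]
Rearranging proves the theorem.
\end{proof}

\subsection{The Two-Spin Estimate}\label{sec:twospin}

\begin{proof}[Proof of Lemma~\ref{lem:twospin}]
Fix the spins outside $\{i,j\}$. On the remaining four configurations, there are constants $a,b$ such that
\[
\mu\propto e^{J_{ij}x_ix_j+ax_i+bx_j},\qquad
c_i=e^{-J_{ij}x_ix_j-ax_i},\qquad
c_j=e^{-J_{ij}x_ix_j-bx_j}.
\]
Thus $\mu c_ic_j\propto e^{-J_{ij}x_ix_j}\propto1-T_{ij}x_ix_j$, and so $\mu c_ic_j(1+T_{ij}x_ix_j)$ is a positive constant. On these four configurations write $f=f_0+px_i+qx_j+rx_ix_j$. Their contribution to the expectation is that constant times
\[
\sum_{x_i,x_j}\Delta_if\,\Delta_jf=\sum_{x_i,x_j}(px_i+rx_ix_j)(qx_j+rx_ix_j)=4r^2\ge0.\qedhere
\]
\end{proof}

\section{Optimal-Order Entropy Contraction}\label{sec:entropy}

We prove Theorem~\ref{thm:entropy} in Section~\ref{sec:induction}, estimate the numbers $\theta_k$ for the SK model in Section~\ref{sec:sk}, and deduce Theorem~\ref{thm:main} in Section~\ref{sec:mixing}.

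\subsection{Entropy Contraction via Entropic Independence}\label{sec:induction}

Corollary~\ref{cor:cov} holds for every field. This lets us obtain its entropic counterpart by minimizing over the field.

\begin{lemma}\label{lem:EI}
Let $\mu=\mu_{J,h}$ with $\theta:=\lmax(T)<1$. For every probability measure $\nu$ on $\cube$,
\[
(1-\theta)\sum_{i=1}^n\KL{\nu_i}{\mu_i}\le\KL{\nu}{\mu}.
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $\nu$ has full support. Let $a$ be its mean vector, and fix $0<\tau<1-\theta$. Keeping $\nu$ and $J$ fixed, we regard
\[
F(h):=\KL{\nu}{\mu}-\tau\sum_i\KL{\nu_i}{\mu_i}
\]
as a function of the field. It suffices to show that $F\ge0$, since we can then let $\tau\uparrow1-\theta$.

For the product measure $\pi=\mu_{0,h}$, we have $\KL{\nu}{\pi}-\sum_i\KL{\nu_i}{\pi_i}=\KL{\nu}{\bigotimes_i\nu_i}\ge0$. So \eqref{eq:compare} gives
\[
F(h)\ge(1-\tau)\sum_i\KL{\nu_i}{\pi_i}-(n+1)B .
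\]
Here $\tau<1$, and $\KL{\nu_i}{\pi_i}\to\infty$ as $|h_i|\to\infty$. Therefore $F$ attains its minimum.

Put $u:=V^{-1}(m-a)$. Direct differentiation gives
\[
\nabla_h\KL{\nu}{\mu}=m-a=Vu,\qquad
\frac{\partial}{\partial m_i}\KL{\nu_i}{\mu_i}=\frac{m_i-a_i}{1-m_i^2}=u_i,\qquad
\nabla_hm=\Sigma .
\]
Thus $\nabla F=Vu-\tau\Sigma u$. At a minimizer, Corollary~\ref{cor:cov} yields
\[
u^\top Vu=\tau\,u^\top\Sigma u\le\frac{\tau}{1-\theta}\,u^\top Vu,
\]
which forces $u=0$. At that field $\nu_i=\mu_i$ for all $i$, so the minimum of $F$ equals $\KL{\nu}{\mu}\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
For $S\subseteq[n]$, define
\[
\Phi(S):=\KL{\nu}{\mu}-\KL{\nu_{-S}}{\mu_{-S}}=\E_{z\sim\nu_{-S}}\KL{\nu^z}{\mu^z},
\]
and let $\phi_k$ be the average of $\Phi(S)$ over all $S$ of size $k$. In particular $\phi_n=\KL{\nu}{\mu}$.

Let $|S|=k\ge2$. We use the chain rule \eqref{eq:chain}, and then apply Lemma~\ref{lem:EI} to the Ising measures $\mu^z$, whose interaction is $J_S$:
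\[
\sum_{i\in S}\bigl(\Phi(S)-\Phi(S\setminus\{i\})\bigr)
=\E_{z\sim\nu_{-S}}\sum_{i\in S}\KL{\nu^z_i}{\mu^z_i}
\le\frac{\Phi(S)}{1-\theta_k}.
\]
Averaging over $S$ gives $k(\phi_k-\phi_{k-1})\le\phi_k/(1-\theta_k)$, that is,
\[
\phi_{k-1}\ge\frac{k-1}{k}\,(1-\xi_k)\,\phi_k .
\]
The hypothesis $\theta_k<1-1/k$ makes these factors positive, so $\phi_1\ge\rho\phi_n$.

The measure $\nu P_i$ has the same marginal as $\nu$ outside $i$, and the same conditional law at $i$ as $\mu$. Hence $\KL{\nu P_i}{\mu}=\phi_n-\Phi(\{i\})$ by \eqref{eq:chain}. By convexity,
\[
\KL{\nu P}{\mu}\le\phi_n-\phi_1\le(1-\rho)\KL{\nu}{\mu}.\qedhere
\]
\end{proof}

\subsection{SK Estimates}\label{sec:sk}

The following estimates come from the usual comparison and concentration argument for Gaussian matrices \cite{DS01}.

\begin{lemma}\label{lem:sk}
Let $J$ be the SK matrix with $\beta<1/2$. With probability at least $1-2/\sqrt n$,
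\[
\theta_n\le2\beta+\sqrt{\frac{2\log n}n},\qquad
\theta_k\le4\Bigl(\frac kn\Bigr)^{1/4}\ \text{ for all }k\in[n],\qquad
B\le n^2 .
\]
\end{lemma}

\begin{proof}
Fix $S$ of size $k$. We claim that
\begin{equation}\label{eq:mean}
\E\lmax(T_S)\le\E\lmax(J_S)\le2\beta\sqrt{k/n}.
\end{equation}
For the first inequality, condition on the magnitudes $|J_{ij}|$. The expected top eigenvalue of a symmetric matrix with independent uniform signs and magnitudes $t_{ij}$ is convex and even in each $t_{ij}$. It is therefore nondecreasing in each $t_{ij}\ge0$, and we have $|T_{ij}|\le|J_{ij}|$. For the second inequality, note that unit vectors $u,v\in\R^S$ satisfy
\[
\E\bigl(u^\top J_Su-v^\top J_Sv\bigr)^2\le\frac{2\beta^2}n\|uu^\top-vv^\top\|_{\mathrm F}^2
=\frac{4\beta^2}n\bigl(1-(u^\top v)^2\bigr)\le\frac{4\beta^2}n|u-v|^2 .
\]
Now apply Theorem~\ref{thm:SF} with $Y_u=2\beta\,G^\top u/\sqrt n$, where $G$ is a standard Gaussian vector in $\R^S$, and use $\E|G|\le\sqrt k$.

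Since $\tanh$ is $1$-Lipschitz, $\lmax(T_S)$ is a $\beta\sqrt{2/n}$-Lipschitz function of the standardized entries of $J$. By Theorem~\ref{thm:conc}, it exceeds its mean by more than $2\beta\sqrt{s/n}$ with probability at most $e^{-s}$. Take $s=\log\binom nk+2\log n$ and a union bound over all $S$ and $k$. With probability at least $1-1/n$,
\[
\theta_k\le2\beta\sqrt{\frac kn}+2\beta\sqrt{\frac{\log\binom nk+2\log n}{n}}\qquad\text{for all }k\in[n].
\]
The case $k=n$ gives the first assertion. Both $\log\binom nk$ and $\log n$ are at most $k\log(en/k)\le2\sqrt{kn}$. Hence $\theta_k\le(1+\sqrt6)(k/n)^{1/4}$, which gives the second. Finally, $\E B\le n^{3/2}$, so Markov's inequality shows that $B\le n^2$ with probability at least $1-1/\sqrt n$.
\end{proof}

\subsection{Optimal Mixing of Glauber Dynamics}\label{sec:mixing}

The relative entropy of a point mass is unbounded as $h$ varies. Updating every site once removes this dependence on $h$.

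\begin{lemma}\label{lem:burnin}
Run $P$ for $N\ge n$ steps from any configuration. Let $\nu$ be the law of the final state, conditioned on every site having been selected. Then $\KL{\nu}{\mu}\le(2n+1)B+n$.
\end{lemma}

\begin{proof}
By \eqref{eq:compare}, the conditional law of spin $i$ under $\mu$, given any values of the other spins, is at most $e^{2B}\pi_i$. Given the sequence of selected sites, the final spin at $i$ is drawn from such a law at the last update of $i$. Therefore $\nu_i\le e^{2B}\pi_i$, and
\[
\KL{\nu}{\mu}\le\E_\nu\log\frac1\mu
\le B+\sum_i\E_{\nu_i}\log\frac1{\pi_i}
\le B+\sum_i\Bigl(2B+\E_{\nu_i}\log\frac1{\nu_i}\Bigr).
\]
The entropy of a single spin is at most $\log2<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta:=1/2-\beta$. We may assume that $n\ge(16/\delta)^4$ and that the event of Lemma~\ref{lem:sk} holds. This event involves neither $h$ nor $\eps$. We then have $\theta_k\le\theta_n\le1-\delta$, and so
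\[
\xi_k\le\frac8\delta\,n^{-1/4}k^{-3/4}\le\frac12\quad(2\le k\le n),\qquad\qquad
\sum_{k=2}^n\xi_k\le\frac{32}\delta .
\]
In particular $\xi_k<1$, which is the hypothesis $\theta_k<1-1/k$ of Theorem~\ref{thm:entropy}. Since $1-\xi\ge e^{-2\xi}$ on $[0,1/2]$, that theorem applies with $\rho\ge e^{-64/\delta}/n$.

Fix $h$, $\eps$ and a starting configuration $x$, and set
\[
N_0:=\Bigl\lceil n\log\frac{2n}\eps\Bigr\rceil,\qquad
N_1:=\Bigl\lceil\frac1\rho\log\frac{8n^3}{\eps^2}\Bigr\rceil .
\]
The probability that some site is not selected in the first $N_0$ steps is at most $ne^{-N_0/n}\le\eps/2$. Conditioned on the complementary event, the law $\nu$ at time $N_0$ satisfies $\KL{\nu}{\mu}\le4n^3$, by Lemma~\ref{lem:burnin} and $B\le n^2$. Theorem~\ref{thm:entropy} then gives
\[
\KL{\nu P^{N_1}}{\mu}\le4n^3e^{-\rho N_1}\le\eps^2/2 .
\]
By Pinsker's inequality, $d_{\mathrm{TV}}(\nu P^{N_1},\mu)\le\eps/2$. Adding the probability of the excluded event, we obtain $d_{\mathrm{TV}}(P^{N_0+N_1}(x,\cdot),\mu)\le\eps$. Finally, $N_0+N_1\le C_\beta\,n\log(n/\eps)$ with $C_\beta:=10e^{64/\delta}$.
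\end{proof}

\section*{Statement on AI Use}

The proofs and the text of this paper were produced by an AI model.

\end{document}
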